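# Breakdown of the Akhmediev breather and irregular recurrence of modulation instability in coupled cubic-quintic nonlinear Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear stage of modulation instability (MI) is studied analytically for two coupled cubic-quintic nonlinear Schrödinger equations (NLSE), where simulations indicate that the quintic term spoils the periodic return of pulse trains. We prove this effect and identify its mechanism: each train leaves radiation in the linearly stable harmonics. The results cover a weak quintic term at any period with one unstable mode, and a quintic term of finite strength near the cutoff of the gain band. The Akhmediev breather is destroyed, and the delay between the first two trains stays bounded as the seed vanishes. Near the cutoff this delay is asymptotic to $8\sqrt3\pi/\sigma^2$, where $\sigma$ is the gain, for quintic coefficients outside a set whose measure tends to zero. Moreover, the positions and delays of exponentially many successive trains can be prescribed independently.

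## 1. Introduction

In a Kerr medium, a weakly modulated plane wave breaks into a train of pulses and then restores itself. One such cycle is described exactly by the Akhmediev breather [1]. Its repetition, the Fermi-Pasta-Ulam-Tsingou recurrence, has been observed in optical fibers [2]. For the cubic NLSE with one unstable mode the process is regular. To leading order, successive trains are separated by a constant shift and a constant delay, and the delay diverges logarithmically as the seed vanishes [3].

Baizakov, Bouketir, Al-Marzoug and Bahlouli [4] derived the gain spectrum of a coupled cubic-quintic system, and found numerically that the quintic term suppresses the periodicity of the recurrence. Irregular motion has also been seen in simulations of the scalar equation [5]. Analytical work includes finite-gap perturbation theory [6] and Melnikov analysis of lattice and higher-order models [7]. There are theorems on homoclinic orbits and chaos for dissipative perturbations [8]. For other conservative equations there are theorems on orbits homoclinic to center manifolds [9] and on chaotic-like energy exchange [10]. Recently Andrade [11] computed the solution that leaves the plane wave in truncations of several non-integrable models, including a quintic one, and noted that it need not return. We know of no proof that the conservative quintic term destroys the breather or makes the recurrence irregular.

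The aim of this work is to give such a proof for the full partial differential equation, including quintic terms that are not small. We use three known ideas: reduction to a Duffing oscillator near a symmetry-breaking threshold [12], energy exchange near a saddle-center loop [13], and exponentially small radiation from breathers [14, 15]. Ref. [15] treats Klein-Gordon equations through an inner problem, whose Stokes constant depends analytically on the nonlinearity. Here we apply analyticity directly to the radiation amplitude, starting from an exactly evaluated Melnikov integral.

Sec. 2 presents the model and the theorem. The radiation from one train is determined in Sec. 3, and sequences of trains are constructed in Sec. 4. Sec. 5 discusses the scope of the results.

## 2. Model and main result

We consider the system of Ref. [4] with equal dispersion coefficients, scaled to unity:

$$i\partial_t\psi_j+\partial_{xx}\psi_j+\lambda(|\psi_j|^2+\beta|\psi_{3-j}|^2)\psi_j+\gamma(|\psi_j|^4+2\alpha|\psi_j|^2|\psi_{3-j}|^2+\alpha|\psi_{3-j}|^4)\psi_j=0,\quad j=1,2. \tag{1}$$

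The substitution $\psi_j=a_j\psi$ reduces it exactly to one equation with nonlinearity $\lambda_*|\psi|^2+\gamma_*|\psi|^4$ in two situations:

- $a_1=a_2$ with any $\alpha,\beta$, where $\lambda_*=\lambda(1+\beta)a_1^2$ and $\gamma_*=\gamma(1+3\alpha)a_1^4$;
- $\alpha=\beta=1$ with any amplitudes, where $\lambda_*=\lambda(a_1^2+a_2^2)$ and $\gamma_*=\gamma(a_1^2+a_2^2)^2$.

The reduced equation has MI when $\lambda_*+2\gamma_*>0$. Removing a phase and rescaling $x,t$ gives

$$i\psi_t+\psi_{xx}+(2\rho+g\rho^2)\psi=0,\qquad \rho=|\psi|^2-1,\qquad g=\frac{2\gamma_*}{\lambda_*+2\gamma_*}. \tag{2}$$

We study even $H^1$ solutions of period $2\pi/q$ with $\langle\rho\rangle=0$, where $\langle\cdot\rangle$ is the spatial mean. For $1<q<2$ only the first harmonic is unstable. Its gain and the frequencies of the other harmonics are

$$\sigma=q\sqrt{4-q^2},\qquad \omega_n=nq\sqrt{n^2q^2-4},\quad n\ge2 .$$

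Put $\tau=\sigma t$, $y=qx$, $\nu_n=\omega_n/\sigma$, $c=\cos\varphi=q/2$ and $s=\sin\varphi>0$. For $g=0$ the Akhmediev breather is

$$\psi_A=\frac{q\cosh(\tau+i\varphi)}{D}-1,\qquad D=\cosh\tau-s\cos y. \tag{3}$$

We assume throughout that

$$b=\tfrac16(3-6g-g^2)>0,\qquad\text{that is,}\qquad |\gamma_*|<\tfrac{\sqrt3}{4}\lambda_* . \tag{4}$$

In Sec. 3 we construct the *growing solution*, which leaves the plane wave along the unstable mode and forms its first train at $t=0$. We also define the amplitude $\mu\ge0$ of the radiation it emits. Let $P(x,t)$ be the value of $\rho$ for this solution at time $-|t|$. For small $g$ one has $P=|\psi_A|^2-1+O(g)$. Near the cutoff $q=2$ one has $P=\sigma(2b)^{-1/2}\operatorname{sech}\sigma t\,\cos qx+O(\sigma^2)$.

We say that a solution *forms trains at* $(x_k,t_k)$, $k=1,\dots,N$, if

$$|\psi(x,t)|^2=1+\sum_{k=1}^N P(x-x_k,t-t_k)+O(\mu^{3/4}) \tag{5}$$

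uniformly, from the initial time until the last train has decayed to the size of the error.

**Theorem.** *Consider either of two cases.*

*(a) The wave number $q\in(1,2)$ is fixed and $g\ne0$ is sufficiently small.*

*(b) A compact interval $I\ni0$ on which $b>0$ is fixed, $q$ is sufficiently close to $2$, and $g\in I\setminus E_q$. Here $E_q$ is a certain set whose measure tends to zero as $q\to2$.*

*Then $\mu$ and a time $T_*$ satisfy*

$$\text{(a)}\quad C^{-1}|g|\le\mu\le C|g|,\qquad T_*=\frac2\sigma\ln\frac1{|g|}+O(1),$$

$$\text{(b)}\quad \mu=\exp\Big[-\frac{4\sqrt3\pi+o(1)}{\sigma}\Big],\qquad T_*=\frac{8\sqrt3\pi+o(1)}{\sigma^2},$$

*with $o(1)$ uniform in $g$, and the following statements hold.*

*(i) The growing solution forms a second train at the same position as the first, after a delay $T_*(1+o(1))$. So does the solution seeded by $\epsilon f$, for every fixed perturbation $f$ with a nonzero growing component and all sufficiently small $\epsilon>0$.*

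*(ii) Let $N\le\mu^{-1/12}$. Choose any positions $x_1,\dots,x_N\in\{0,\pi/q\}$ and any delays $T_1,\dots,T_{N-1}\in[T_*,\mu^{-1/12}]$. Some initial datum within $O(\mu^{3/4})$ of the plane wave, containing only the harmonics $1$, $\cos qx$ and $\cos2qx$, forms trains at $(x_k,t_k)$ with*

$$0\le t_{k+1}-t_k-T_k\le 3\pi/\omega_2 .$$

*For each $q$ close to $2$, statement (i), with $T_*$ given by Eq. (21), holds for all but finitely many $g\in I$.*

In case (b), statement (ii) allows more than $e^{1/\sigma}$ trains.

To prepare the proof, write

$$\psi=e^{i\chi(t)}\big(\sqrt{1-\langle|v|^2\rangle}+v\big),\qquad v=\sum_{n\ge1}(r_n+ip_n)\cos ny .$$

The seed in (i) means $v(0)=\epsilon f$. The phase $\chi$ decouples, and $(r_n,p_n)$ are canonical variables for the energy

$$H=\langle|\psi_x|^2-\rho^2-\tfrac g3\rho^3\rangle=\tfrac12\sum_n\big[n^2q^2p_n^2+(n^2q^2-4)r_n^2\big]-(3+2g)r_1^2r_2+\big(\tfrac78-\tfrac g2\big)r_1^4+\dots$$

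If $r_1$ has weight 1 and all other variables have weight 2, the omitted terms have weight at least 5. Since $H^1$ is an algebra, the gradient of the non-quadratic part is an analytic map from $H^1$ to $H^1$ wherever $\langle|v|^2\rangle<1$.

Complete the square by setting $\tilde r_2=r_2-(3+2g)r_1^2/(4q^2-4)$, and $\tilde r_n=r_n$ for $n>2$. At $q=2$ the coefficient of $r_1^4$ becomes $\frac78-\frac g2-\frac1{24}(3+2g)^2=b$. Define

$$\sigma X=\sqrt{2b}\,q\,r_1,\qquad \sigma^2Y=\sqrt{2b}\,q^3p_1,\qquad \sigma^2z_n=\sqrt{2b}\,q^2\big(\sqrt{n^2q^2-4}\;\tilde r_n+inq\,p_n\big),$$

and put $\xi=X+Y$, $\eta=X-Y$ and $w=(\xi,\eta,z)$, with $z=(z_n)_{n\ge2}\in\ell^2$. With a prime for $d/d\tau$, Eq. (2) and its conserved energy become

$$w'=\Lambda w+G(w),\qquad \Lambda(\xi,\eta,z_n)=(\xi,-\eta,-i\nu_nz_n),\qquad G=O(|w|^2), \tag{6}$$

$$\mathcal E=4bq^4H/\sigma^4=-\xi\eta+|z|^2+O(|w|^3). \tag{7}$$

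The derivative of the omitted terms with respect to $r_1$ is $O(\sigma^4)$. Their other derivatives, and $r_1\,dr_1/dt$, are $O(\sigma^3)$. Hence $G$ is analytic and bounded on bounded sets uniformly as $\sigma\to0$, and

$$X'=Y+O(\sigma|w|^2),\qquad Y'=X-2X^3+O(|w||z|+\sigma|w|^2). \tag{8}$$

For complex $\tau$ or $g$ we treat $z_{-n}=\bar z_n$ as independent variables, with $\nu_{-n}=-\nu_n$. The estimates persist for $g$ in a fixed complex rectangle $\mathcal D\supset I$.

Eq. (6) is reversible under $R:(X,Y,z_n)\mapsto(X,-Y,z_{-n})$. It is also invariant under the half-period shift $(X,Y,z_n)\mapsto(-X,-Y,(-1)^nz_n)$. Constants below are independent of $g$, and in case (b) also of $\sigma$.

## 3. Radiation emitted by a single train

### 3.1. The growing solution and its linear modes

Let $e_\xi,e_\eta,e_n$ be the coordinate vectors, and let $\iota$ be the inclusion of the $z$-space into the $w$-space.

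**Lemma 1.** *There are a solution $U(\tau)$ of Eq. (6) and bounded operators $K(\tau)$, both holomorphic in $g$, such that*

$$U=\kappa e^\tau e_\xi+O(e^{2\operatorname{Re}\tau}),\qquad K=\iota+O(e^{\operatorname{Re}\tau}),$$

*and $\Phi_-(\tau)=K(\tau)e^{\Lambda\tau}$ solves the equation linearized about $U$. The constant $\kappa$ is bounded and bounded away from zero. The $Y$-component of $U$ vanishes at $\tau=0$, with derivative bounded away from zero.*

*In case (a) this holds for $\tau\le0$ and complex $g$ near $0$. In case (b), for any fixed $a<\pi/2$ and small $\sigma$, it holds for all $g\in\mathcal D$, holomorphically in $\operatorname{Re}\tau<1$, $|\operatorname{Im}\tau|\le a$.*

*Proof.* For $\operatorname{Re}\tau\le-T$, with $T$ large and fixed, the equation

$$U(\tau)=4e^\tau e_\xi+\int_0^\infty e^{\Lambda\theta}G(U(\tau-\theta))\,d\theta$$

is solved by contraction in the norm $\sup e^{-\operatorname{Re}\tau}|U|$. We continue $U$ along horizontal lines by the flow, which preserves holomorphy.

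In case (b), the $z$-part of $G$ equals $G_z(\xi,\eta,0)+O(|w||z|)$. Integrate the first term by parts in Duhamel's formula, using $\nu_n^{-1}=O(\sigma)$. Gronwall's inequality gives $z=O(\sigma e^{2\operatorname{Re}\tau})$ as long as $|U|\le Ce^{\operatorname{Re}\tau}$. Eq. (8) then shows that $(X,Y)$ is within $O(\sigma e^{2\operatorname{Re}\tau})$ of the Duffing solution $X=\operatorname{sech}\tau$. This closes the estimate for bounded $\operatorname{Re}\tau$ in any strip of half-width less than $\pi/2$. Therefore $Y$ has a simple zero at a point $O(\sigma)$, holomorphic in $g$, and we move the time origin there.

In case (a), $U$ at $g=0$ is the breather (3). Put $\theta=\arg\cosh(\tau+i\varphi)$. The mean of $\psi_A$ is $qe^{i\theta}-1\neq0$, so our coordinates are valid along it. Its first harmonic is a positive multiple of $e^{i\theta}$. The relative phase $-\arg(q-e^{-i\theta})$ has a simple zero at $\tau=0$, and hence so has $Y$. This zero persists for small $g$.

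To construct $K$, write $B=DG(U)=e^\tau B_1+O(e^{2\operatorname{Re}\tau})$, and let $B_\xi$ be the $\xi$-row of $B_1\iota$. For large negative $\operatorname{Re}\tau$ solve

$$K(\tau)=\iota+e^\tau B_\xi\Lambda^{-1}+\int_0^\infty e^{\Lambda\theta}\big[(BK)(\tau-\theta)-e^{\tau-\theta}B_\xi\big]e^{-\Lambda\theta}d\theta .$$

The factors on the right act on the $z$-space, where $e^{-\Lambda\theta}$ is unitary. The $\xi$-row of the bracket is $O(e^{2\operatorname{Re}\tau-2\theta})$, so the integral converges. The map is a contraction in the norm $\sup e^{-\operatorname{Re}\tau}\|K-\iota\|$. Its fixed point satisfies $K'+K\Lambda=(\Lambda+B)K$, and we continue it by the linearized flow. ∎

Reversal gives a decaying solution $V(\tau)=RU(-\tau)$, with linear modes

$$\Phi_+(\tau)=K_+(\tau)e^{\Lambda\tau},\qquad K_+(\tau)=RK(-\tau)R .$$

Let $Z$ solve the equation linearized about $V$, with $Z(T)=e_\xi$ for a large fixed $T$. At $\tau=T$, the quantities $Z$, $-e^TV'/\kappa$ and $K_+$ are within $O(e^{-T})$ of $e_\xi$, $e_\eta$ and $\iota$. Thus every vector has a unique decomposition

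$$f=f_1V'(0)+\Phi_+(0)\Pi f+f_2Z(0), \tag{9}$$

where $f_1$, $f_2$ and the $z$-vector $\Pi f$ are bounded by $C|f|$.

The functional $D\mathcal E(V)$ is constant on linearized solutions. It vanishes on $V'$ and $\Phi_+$, as one sees by letting $\tau\to\infty$. On $Z$ it equals $-\kappa e^{-T}(1+O(e^{-T}))$. Consequently

$$|f_2|\le C\,|D\mathcal E(V(0))f| . \tag{10}$$

We define the mismatch, the emitted radiation and the scattering operator by

$$J=U(0)-V(0),\qquad m=\Pi J,\qquad \mu=|m|,\qquad \mathcal S=\Pi\Phi_-(0).$$

Since $\mathcal E(U)=\mathcal E(V)=0$, the coefficient $f_2$ of $J$ is $O(|J|^2)$. The $Y$-component of $J$ vanishes and that of $V'(0)$ does not, so the coefficient $f_1$ is $O(\mu+|J|^2)$. As $J$ is small in both cases, we obtain

$$C^{-1}\mu\le|J|\le C\mu. \tag{11}$$

### 3.2. Exponential bounds near the cutoff

Assign the frequency $\nu_0=0$ to the pair $(\xi,\eta)$. Let $\Delta_n$ be the distance from $\nu_n$ to the other frequencies. Since $\omega_{n+1}-\omega_n\ge(2n+1)q^2>\omega_2$ for $n\ge2$, we have $\Delta_0=\nu_2$ and, for small $\sigma$, $\Delta_n\ge\max(\nu_2,2|n|)$.

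**Lemma 2.** *Let $f$ be holomorphic and bounded by $C$ on the segment $\tau=i\theta$, $|\theta|\le a$. Suppose that*

$$f'=(\Lambda+i\nu_n+\tilde B)f+h,\qquad \|\tilde B\|\le C,\qquad |h(i\theta)|\le Ce^{-k(a-|\theta|)},$$

*and that the component of $f(0)$ with frequency $\nu_n$ vanishes. There is a constant $L$ such that, if $L\le k\le\Delta_n-L$, then*

$$|f(i\theta)|\le C'e^{-k(a-|\theta|)},\qquad |f(0)|\le \frac{C'e^{-ka}}{\Delta_n-k}.$$

*Proof.* Absorb the $(\xi,\eta)$ block of $\Lambda$ into $\tilde B$. The component with frequency $\nu_j$ then has the real growth rate $\nu_j-\nu_n$ in $\theta$. Integrate it from $a$, from $-a$ or from $0$, according as this rate is positive, negative or zero. With $F=C|f|+|h|$ on the segment,

$$|f(i\theta)|\le 2Ce^{-\Delta_n(a-|\theta|)}+\int_{-a}^ae^{-\Delta_n|\theta-\theta'|}F\,d\theta'+\Big|\int_0^\theta F\,d\theta'\Big| .$$

Hence $Q=\max e^{k(a-|\theta|)}|f(i\theta)|$ satisfies $Q\le2C+3C(Q+1)/L$. Taking $L=6C$ gives the first bound. Inserting it in the displayed inequality at $\theta=0$ gives the second. ∎

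First take $f=U-V$, $n=0$, $h=0$ and $k=\nu_2-L$. The $X$- and $Y$-components of $J$ vanish, so for every $a<\pi/2$

$$\sup_{g\in\mathcal D}|m|\le C_ae^{-a\nu_2}. \tag{12}$$

Now let $g$ be real. The diagonal entries $K(0)_{nn}$ and $K_+(0)_{nn}$ are complex conjugates. We can therefore choose $S_n$, with $|S_n|=1$ and $S_{-n}=\bar S_n$, so that the $n$-th component of $f=(K-S_nK_+)e_n$ vanishes at $\tau=0$.

This $f$ satisfies the equation of Lemma 2 with $h=S_n(DG(U)-DG(V))K_+e_n$. The bound just obtained for $U-V$ allows $a=1$ and $k=\nu_2/2$. Thus $|f(0)|\le Ce^{-\nu_2/2}/|n|$. Summing the squares over $n$ gives

$$\|\mathcal S-S\|\le Ce^{-\nu_2/2},\qquad S=\operatorname{diag}(S_n). \tag{13}$$

Up to this error, radiation that is already present passes through a train with only a change of phases.

### 3.3. First order in the quintic coefficient

We use Hirota's formula for the cubic equation [16], which is an algebraic identity valid for complex parameters. Let

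$$E_j=d_je^{2ix\cos\varphi_j+2t\sin2\varphi_j},\qquad a_{jk}=\frac{1-\cos(\varphi_j-\varphi_k)}{1+\cos(\varphi_j+\varphi_k)},$$

$$F=1+\sum_{j=1}^3E_j+\sum_{j<k}a_{jk}E_jE_k+a_{12}a_{13}a_{23}E_1E_2E_3 .$$

Define $F_\pm$ by replacing $E_j$ with $-e^{\pm2i\varphi_j}E_j$. Then $\psi=F_+/F$ and $\bar\psi=F_-/F$ solve Eq. (2) with $g=0$ and its conjugate, and $\rho=(\ln F)_{xx}$.

The choice $\varphi_1=\varphi$, $\varphi_2=\varphi+\pi$, $d_1=d_2=-s$, $d_3=0$ gives the breather (3) up to a constant phase. Choose $\varphi_3$ so that $E_3=d_3e^{i(ny-\nu_n\tau)}$. Then $a_{13}=(1-\zeta)/(1+\bar\zeta)$ and $a_{23}=(1+\zeta)/(1-\bar\zeta)$, where $\zeta=nc^2-is^2\nu_n/n$.

Differentiation in $d_3$ at zero gives a bounded linearized solution. After normalization, its density is

$$\delta\rho=\partial_x^2\big(e^{i(ny-\nu_n\tau)}Q_n\big),\qquad Q_n=1+n^2(s^2-c^2)+\frac{2is^2\nu_n\sinh\tau+2ins\sin y-2n^2c^2s\cos y}{D}. \tag{14}$$

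Let $\phi_n$ be the even part of this solution, written in the reduced variables.

As $\tau\to\pm\infty$, $\phi_n$ tends to a pure $n$-th mode, and $Q_n\to1+n^2(s^2-c^2)\pm2is^2\nu_n$. The two limits have the same nonzero modulus. By Eq. (9) and its mirror image, a linearized solution that decays at either end is a multiple of $U'=V'$. It follows that $\mathcal S$ is diagonal and unitary at $g=0$. Calling this operator $S$, we have in case (a)

$$\|\mathcal S-S\|\le C|g| . \tag{15}$$

Let $\Omega=\sum dr_n\wedge dp_n$, and work in the variables $(r_n,p_n)$ at $g=0$. Differentiating Hamilton's equations in $g$ gives

$$\frac d{dt}\Omega(\partial_gU,\phi_2)=-\langle\rho^2\delta\rho\rangle,$$

and the same identity holds for $V$. Integrating over the two half-lines, we find

$$\Omega(\partial_gJ,\phi_2(0))=-\int_{-\infty}^\infty\langle\rho^2\delta\rho\rangle\,dt=:-\frac{q^6}{\sigma}M .$$

The integral is evaluated in the Appendix, with the result

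$$M=32\sum_{j=2,4,\dots}\big[c^2(j-2)+2s^2\big]\frac{s^j}{j}\,\langle\cos^jy\,\cos2y\rangle\int_{-\infty}^\infty\frac{\cos\nu_2\tau}{\cosh^j\tau}\,d\tau . \tag{16}$$

Every term is positive, because the Fourier transform of $\operatorname{sech}^j\tau$ is a convolution of positive functions. The term $j=2$ alone gives $M\ge8\pi s^4\nu_2/\sinh(\pi\nu_2/2)$.

Now decompose $\partial_gJ$ by Eq. (9). Since $J=0$ at $g=0$, its coefficient $f_2$ vanishes and $\Pi\partial_gJ=\partial_gm$. The form $\Omega$ is constant on pairs of linearized solutions, so we may evaluate it at $\tau=+\infty$. There only the second harmonic of $\partial_gm$ contributes, and $\phi_2$ has amplitude $O(1)$. Hence

$$|\partial_gm_2|_{g=0}\ \ge\ C^{-1}M\ \ge\ C'^{-1}\sigma^3e^{-\pi\nu_2/2}. \tag{17}$$

In case (a), both $|m_2|$ and $\mu$ are therefore comparable to $|g|$.

### 3.4. Finite quintic strength

In case (b), Eq. (17) shows that the holomorphic function $m_2(g)$ is not identically zero. Thus $\mu>0$ for all but finitely many $g\in I$.

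The exponents in Eqs. (12) and (17) match as $a\to\pi/2$. We can therefore choose $\varepsilon_\sigma\to0$ so slowly that two properties hold. First, $|m|\le e^{-\pi\nu_2/2+\varepsilon_\sigma/\sigma}$ on $\mathcal D$. Second, by Cauchy's estimate, the function

$$f(g)=m_2(g)\,e^{\pi\nu_2/2-\varepsilon_\sigma/\sigma},\qquad |f|\le1,$$

satisfies $-\ln|f(g_0)|\le2\varepsilon_\sigma/\sigma$ at some point $g_0$ of a fixed small disc about zero.

By the Riesz decomposition, $-\ln|f|$ is the sum of a nonnegative harmonic function and of the Green functions of $\mathcal D$ with poles at the zeros of $f$. The integral over $I$ of each summand is at most $C$ times its value at $g_0$. For the harmonic part, and for poles away from $I$ and the disc, this is Harnack's inequality. For the remaining poles the integral is bounded above and the value at $g_0$ is bounded below.

Thus $\int_I(-\ln|f|)\,dg\le C\varepsilon_\sigma/\sigma$. Outside a set $E_q$ of measure $O(\sqrt{\varepsilon_\sigma})$ we then have $-\ln|f|\le\sqrt{\varepsilon_\sigma}/\sigma$. Since $\omega_2\to8\sqrt3$, both $|m_2|$ and $\mu$ equal $\exp[-(4\sqrt3\pi+o(1))/\sigma]$ on $I\setminus E_q$.

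Together with Eqs. (13) and (15), this shows that in both cases of the theorem

$$0<\mu\ll1,\qquad |m_2|\ge\mu^{1.01},\qquad \|\mathcal S-S\|\le\mu^{1/4}. \tag{18}$$

## 4. Recurrences emerging from MI

### 4.1. One cycle

Here and in Sec. 4.2 we use only $0<\mu\ll1$. Put $d=\mu^{3/4}$, $A=\mu^{0.9}$ and $\ell=\ln(\kappa/d)$. Call a state an *entry state* if

$$\xi=d,\qquad |\eta|\le\mu^{1.05},\qquad |z|\le2A .$$

The half-period shift gives entry states with $\xi=-d$, which produce trains displaced by $\pi/q$.

For an entry state, choose $\ell'=\ell+O(d)$ so that $U(-\ell')+K(-\ell')z$ has $\xi$-component $d$. By the implicit function theorem, $\ell'$ is continuous in $z$. We define the time of the train to be the entry time plus $\ell'$, and put $\hat z=e^{\Lambda\ell'}z$.

**Lemma 3.** *Take the time of the train as $\tau=0$. Then $w=U+O(A)$ on $[-\ell',0]$, $w=V+O(A)$ on $[0,\ell]$, and*

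$$w(\ell)=\big(0,\ d,\ e^{\Lambda\ell}(\mathcal S\hat z+m)\big)+O(\mu^{1.04}). \tag{19}$$

*Proof.* Since $DG(U)$ and $DG(V)$ are integrable on their half-lines, the linearized propagators from $\tau'$ to $\tau\ge\tau'$ are bounded by $Ce^{\tau-\tau'}$. A vector with zero $\xi$-component does not grow under $e^{\Lambda\theta}$ for $\theta\ge0$. By Duhamel's formula, the linearized flow on $[-\ell',0]$ amplifies such a vector by at most

$$1+C\int_{-\ell'}^\tau e^{\tau-\tau'}e^{\tau'}d\tau'\le C\ell .$$

At $\tau=-\ell'$, the remainder $w-U-\Phi_-\hat z$ has zero $\xi$-component and size $O(\mu^{1.05})$. While $w-U=O(A)$, the nonlinear source is $O(A^2)$, and it contributes $O(A^2/d)=O(\mu^{1.05})$. The remainder thus stays much smaller than $A$, which closes the estimate. Hence

$$f:=w(0)-V(0)=J+\Phi_-(0)\hat z+O(\ell\mu^{1.05}).$$

By Eq. (11), $f=O(A)$. By Eq. (7), $\mathcal E=O(A^2)$, so Eq. (10) gives $f_2=O(A^2)$. The same continuation argument on $[0,\ell]$ yields

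$$w=V+f_1V'+\Phi_+\Pi f+O(A^2e^\tau).$$

At $\tau=\ell$ this is Eq. (19). ∎

After the train, the solution waits near the plane wave. Let $(\xi_0,\eta_0,z_0)$ be the exit state (19), and let $\theta$ be the time since the exit. As long as $|\xi|\le d$ and $\theta\le\mu^{-1/4}$, we have $G=O(d^2)$, and so

$$\xi=e^\theta(\xi_0+O(d^2)),\qquad \eta=e^{-\theta}\eta_0+O(d^2),\qquad z=e^{\Lambda\theta}z_0+O(\mu^{5/4}). \tag{20}$$

The boundary $|\xi|=d$ is crossed transversally, because $\xi'=\xi+O(d^2)$. The waiting time, truncated at $\mu^{-1/4}$, is therefore continuous in the initial data. Define

$$T_*=\frac2\sigma\ln\frac\kappa\mu . \tag{21}$$

If the waiting time is at least $\sigma T_*-2\ell-1=\ln(d^2/\mu^2)-1$, the boundary is reached with $\eta=O(\mu^{5/4})$.

### 4.2. A weak seed

The growing solution reaches $\xi=d$ with $|\eta|+|z|=O(d^2)$ and $\mathcal E=0$. For a seed $\epsilon f$, Duhamel's formula gives $\xi=\xi(0)e^\tau(1+O(d))$ and $|\eta|+|z|\le C_f\epsilon+C\xi^2$ until $|\xi|=d$. For small $\epsilon$ it thus reaches an entry state of the same kind, with $\mathcal E=O(\epsilon^2)$. By symmetry we may take $\xi=d$.

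Lemma 3 gives $|z_0|=\mu(1+o(1))$ and $\eta_0=d(1+o(1))$. Energy conservation now forces

$$\xi_0\eta_0=|z_0|^2-\mathcal E+O(d^3)=\mu^2(1+o(1))>0 .$$

In particular $\xi_0\gg d^2$. By Eq. (20), the solution enters again on the same side after waiting $\ln(d^2/\mu^2)+o(1)$. The delay in $\tau$ between the two trains is $2\ln(\kappa/\mu)+o(1)$.

Eq. (5) follows from Lemma 3 and from $w=O(d)$ between the trains. This proves (i). The stated asymptotics of $T_*$ follow from Eq. (21) and Secs. 3.3 and 3.4.

### 4.3. Prescribed sequences of trains

Now assume Eq. (18). Start on the side corresponding to $x_1$ from the entry state with

$$\eta=0,\qquad z_2=Ae^{i\theta_0},\qquad z_n=0\quad(n>2).$$

This datum contains only the harmonics listed in (ii). The phase $\theta_0$ is our shooting parameter.

Before each train, apply the half-period shift if necessary to make $\xi=d$. The shift does not affect $z_2$. By Eqs. (18)–(20), a cycle changes $\hat z$ by a diagonal unitary map and a term of size at most $2\mu$. At the $k$-th train, $\hat z$ is therefore within $2k\mu\ll A$ of a pure second harmonic $Ae^{i\theta_k}$, where

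$$\theta_1=\theta_0-\nu_2\ell',\qquad \theta_{k+1}=\theta_k+\arg S_2-\omega_2(t_{k+1}-t_k). \tag{22}$$

If the preceding delays are at least $T_*$, then $\xi\eta=O(\mu^2)$ at the $k$-th entry, and so $|\hat z|^2=\mathcal E+O(\mu^2)$. At the $k$-th exit, Eqs. (7) and (19) give

$$\xi_0\eta_0=2A\operatorname{Re}\big(e^{i\theta_k}S_2\bar m_2\big)+O(k\mu^2+\mu^{1.94})=2A|m_2|\big[\cos(\theta_k-\theta_*)+o(1)\big], \tag{23}$$

with a constant $\theta_*$. The last step uses $A|m_2|\ge\mu^{1.91}$ and $k\le\mu^{-1/12}$.

We claim that for each $k\le N$ there is a closed interval of parameters with two properties:

1. The first $k$ trains have the required positions and delays.
2. The phase $\theta_k-\theta_*$ stays between two consecutive multiples of $\pi$, and takes these two values at the ends of the interval.

For $k=1$ this follows from continuity. Suppose that it holds for some $k<N$.

By Eq. (23), $\xi_0$ has opposite signs at the two ends, and there $|\xi_0|\ge\mu^{1.16}\gg d^2$. The two solutions reach opposite sides $\xi=\pm d$. Their waiting times are at most $0.42\ln(1/\mu)$, which is less than $\sigma T_*-2\ell-1=\frac12\ln(1/\mu)-1$.

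The side reached is locally constant wherever the waiting time is below $\mu^{-1/4}$. Move the parameter away from the end that leads to the position $x_{k+1}$. The waiting time must rise to $\mu^{-1/4}$ before the side can change. Hence there is a subinterval on which the next train is at $x_{k+1}$ and $t_{k+1}-t_k$ sweeps exactly the range $[T_k,T_k+3\pi/\omega_2]$.

On this subinterval $\theta_k$ varies by at most $\pi$. By Eq. (22), $\theta_{k+1}$ varies by at least $2\pi$. A further subinterval therefore has property 2 for $k+1$. This completes the induction and the proof of the theorem. ∎

## 5. Conclusions

We have proved that quintic nonlinearity makes a pulse train radiate into the stable harmonics, and that this radiation governs the later recurrences. By energy conservation it reseeds the instability. The Akhmediev breather is therefore lost, and the first delay no longer diverges for a vanishing seed. Near the cutoff, the leading term of this delay, in the units of Eq. (2), does not depend on the quintic coefficient. Interference between old and new radiation allows the positions and delays of exponentially many trains to be selected through one initial phase. These results give a proof and a quantitative law for the loss of periodicity of the kind reported numerically in Ref. [4].

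The theorem concerns even modulations with one unstable mode, proportional components, and finite sequences of trains. Condition (4) is the natural limit of the analysis near the cutoff, since for $b<0$ the limiting oscillator is $X''=X+2X^3$, which has no homoclinic loop. The ratio $\gamma_*/\lambda_*\approx2$ used in Fig. 2 of Ref. [4] lies in that other regime and is not covered. We also do not decide whether infinite sequences of trains can be prescribed.

## Appendix. Evaluation of the integral $M$

The notation here is local. Write $\nu=\nu_2$ and

$$k=\frac{s\cos y}D,\quad l=1+k,\quad p=\frac{s^2}{D^2},\quad u=\frac{D_\tau}D,\quad v=\frac{D_y}D,\quad W=v_y=kl-p=k-v^2,$$

so that $\rho=q^2W$. Define

$$[f]=\int\langle fe^{2iy}\rangle e^{-i\nu\tau}d\tau,\qquad M_0=-[\ln D],\qquad M_1=[k]=\vartheta M_0,$$

where $\vartheta=s\,\partial_s$ at fixed $\nu$. Then $[f_y]=-2i[f]$ and $[f_\tau]=i\nu[f]$. Direct differentiation gives

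$$l_y=-vl,\quad W_y=-v(2W+l),\quad k_\tau=-uk,\quad W_\tau=-u(2W-k),\quad u_y=v_\tau=-uv,$$

$$\vartheta k=kl,\qquad \vartheta p=2lp,\qquad \vartheta W=-k_{yy}=l(2W-k),\qquad (\partial_\tau^2+\partial_y^2)\ln D=c^2/D^2,$$

$$W_{yy}=3p-W-6W^2,\qquad p_{yy}=(4k-6W)p,\qquad (W^2)_{yy}=12pW-4W^2-20W^3+2lp .$$

Taking brackets, we obtain for arbitrary $\nu$

$$[W]=4M_0,\qquad [p]=\frac{s^2}{c^2}(4+\nu^2)M_0,\qquad 2[W^2]=[kl]=\vartheta M_1=[W]+[p],$$

$$[pW]=\tfrac23[lp],\qquad [W^3]=\tfrac12[lp]=\tfrac14\vartheta[p].$$

We apply $\vartheta$ to these relations first, and only afterwards substitute $s^2\nu^2=16c^2-4$. This gives

$$[W^2]=8M_0,\qquad [l^2]=M_1+16M_0,\qquad [lW]=2M_1+8M_0,$$

$$[lW^2]=4M_1+(4+7c^{-2})M_0,\qquad [l^2W]=6M_1+(16+8c^{-2})M_0,\qquad [l^3]=9M_1+(24+12c^{-2})M_0,$$

$$[W^3]=3M_1+6c^{-2}M_0,\qquad \vartheta[W^3]=12c^{-2}M_1+\big(48+12(1+s^2)c^{-4}\big)M_0 .$$

The terms containing $u$ or $v$ are exact derivatives:

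$$vW^2=-\partial_y\Big(\frac{W^2}4-\frac{lW}6+\frac{l^2}{12}\Big),\qquad [vW^2]=i\big(4M_0-\tfrac12M_1\big),$$

$$vlW^2=-\partial_y\Big(\frac{lW^2}5-\frac{l^2W}{10}+\frac{l^3}{30}\Big),\qquad [vlW^2]=i\big(M_1+2c^{-2}M_0\big),$$

$$uW^2=-\partial_\tau\Big(\frac{W^2}4+\frac{kW}6+\frac{k^2}{12}\Big),\qquad [uW^2]=-i\nu\big(4M_0+\tfrac14M_1\big),$$

$$uvW^2=\partial_\tau\partial_y\Big(\frac{W^2-W}{20}+\frac{kl}{60}-\frac{\ln D}{30}\Big),\qquad [uvW^2]=\nu M_0 .$$

By Eq. (14), $Q_2=5-8c^2-8c^2k+2is^2\nu u+4iv$ and $M=[W^2(\partial_y+2i)^2Q_2]$. Expanding,

$$\begin{aligned}M={}&(32c^2-20)[W^2]+32c^2[kW^2]-16[W^3]+\tfrac13\big(8c^2\vartheta+8-2s^2\nu^2\big)[W^3]\\&+32ic^2[vlW^2]-16i[vW^2]-8is^2\nu[uW^2]+8s^2\nu[uvW^2]\\={}&32c^2(M_1-2M_0)+64s^2M_0 .\end{aligned}$$

Finally, the expansion $-\ln D=-\ln\cosh\tau+\sum_{j\ge1}j^{-1}(s\cos y\operatorname{sech}\tau)^j$ gives Eq. (16).
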